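\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title[Tug-of-war with a H\"older continuous exponent]{Continuous time tug-of-war for the parabolic $p(x,t)$-Laplacian with a H\"older continuous exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{normalized $p(x,t)$-Laplacian, comparison principle, stochastic differential game, rate of convergence.}
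\subjclass[2020]{91A15, 35D40, 35B51, 35K92}

\begin{abstract}
We prove that the continuous time tug-of-war game for the normalized parabolic $p(x,t)$-Laplacian has a value when $p$ is H\"older continuous of any order and $1<\inf p\le\sup p<\infty$. The value is the only viscosity solution to the terminal value problem in the Tychonoff class. Earlier results require $p$ to be Lipschitz continuous. For Lipschitz pay-offs, we also show that feedback strategies bounded by $m$ secure the value up to an error $O(m^{-\kappa})$, for every $\kappa<1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a zero-sum stochastic differential game (SDG) in $\R^n$, $n\ge2$, introduced by Heino \cite{Hei}, and the associated terminal value problem
\begin{equation}\label{tvp}
\begin{cases}
\partial_tu+\triangle^N_{p(x,t)}u+\langle\mu,Du\rangle=ru&\text{in }\R^n\times(0,T),\\
u(x,T)=g(x)&\text{on }\R^n.
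\end{cases}
\end{equation}
Here $\mu\in\R^n$, $r\ge0$, and
\[
\triangle^N_{p(x,t)}u=\triangle u+\big(p(x,t)-2\big)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}.
\]
Throughout, we assume that for some $\beta\in(0,1]$, which may be arbitrarily small,
\begin{equation}\label{holder}
\begin{gathered}
1<p_{\min}\le p(x,t)\le p_{\max}<\infty,\\
|p(x,t)-p(y,s)|\le L_p\big(|x-y|+|t-s|\big)^\beta .
\end{gathered}
\end{equation}
We show that the game has a value, that this value is the unique viscosity solution to \eqref{tvp}, and we estimate how much a player loses by using bounded controls.

Discrete tug-of-war games were linked to equations of $p$-Laplace type in \cite{PSSW,PS,MPR}, and continuous time games were developed by Atar and Budhiraja \cite{AB} and by Nystr\"om and Parviainen \cite{NP}. The closest work to ours is \cite{Hei}. It treats $\beta=1$, positive bounded Lipschitz pay-offs and solutions of linear growth, and it gives no rate. Uniqueness for a related Dirichlet problem was proved by Parviainen and Ruosteenoja \cite{PR}, also for Lipschitz $p$. For further results on the variable exponent operator, see \cite{JLP,FZ,Sil}. For uniformly elliptic equations that are regular in the gradient, uniqueness is known when the coefficients are H\"older continuous of order larger than $1/2$, by Ishii and Lions \cite{IL}. Krylov \cite{Kry15,Kry18} reached orders slightly below $1/2$ for parabolic Isaacs equations. These results do not cover a discontinuity at $Du=0$, nor small $\beta$. Rates for other approximations of the normalized $p$-Laplacian, with constant $p$, were obtained by Kurkinen and Liu \cite{KL}. We are not aware of an earlier rate for the present game, even for constant $p$.

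The main difficulty is uniqueness. Doubling the variables at a distance $|h|$ and at a gradient of size $q$ leaves an error of order $q|h|^{2\beta-1}$, which is not small for $\beta\le1/2$. Schauder theory is available where the gradient does not vanish, but its estimates degenerate near the critical set, and we have no information on that set. We get around this by an induction on scales at the points where the doubled function is almost maximal.

\subsection{SDG formulation}
An action is a pair in $\Sp\times[0,\infty)$, consisting of a direction and an intensity. The maximizer chooses $(a,c)$ and the minimizer chooses $(b,d)$. As in \cite{Hei}, the state evolves by
\begin{equation}\label{sde}
dX(s)=\big[\mu+(c+d)(a+b)\big]\,ds+\sigma\,d\ol W(s),\qquad X(t)=x,
\end{equation}
where $\ol W$ is a $2n$-dimensional Brownian motion and
\[
\sigma=\Big[a\sqrt{p(X(s),s)-1};\ P_a^\bot;\ b\sqrt{p(X(s),s)-1};\ P_b^\bot\Big].
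\]
The columns of $P_a^\bot$ form an orthonormal basis of $a^\bot$, chosen as a Borel function of $a$. Equations with H\"older continuous diffusion coefficients need not have strong solutions \cite{Bar}, so we use weak solutions.

\begin{definition}
A play from $(x,t)$ consists of a filtered probability space with a Brownian motion $\ol W$, progressively measurable actions $(a,c)$ and $(b,d)$ with $\int_t^T(c+d)\,ds<\infty$ almost surely, and a continuous adapted solution $X$ to \eqref{sde} on $[t,T]$. Its pay-off is
\[
\mathcal J=\mathbb E\big[e^{-r(T-t)}g(X(T))\big].
\]
\end{definition}

\begin{definition}
A strategy is a bounded Borel map $S:\R^n\times[0,T]\to\Sp\times[0,\infty)$. We write $\mathcal S$ for the set of strategies, and $\mathcal S_m$ for those with intensity at most $m$. A player follows $S$ in a play if the action of that player at each time $s$ is $S(X(s),s)$.
\end{definition}

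The lower and upper values are
\begin{align*}
V^-(x,t)&=\sup_{S\in\mathcal S}\,\inf\{\mathcal J:\text{the maximizer follows }S\},\\
V^+(x,t)&=\inf_{S\in\mathcal S}\,\sup\{\mathcal J:\text{the minimizer follows }S\},
\end{align*}
where the inner extrema run over plays from $(x,t)$. Replacing $\mathcal S$ by $\mathcal S_m$ defines $V_m^\pm$. In each case the opponent may use any adapted control, with no bound on the intensity.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:game}
Assume \eqref{holder}, and let $g$ be bounded and uniformly continuous. Then $V^-=V^+=:u$, and $u$ is a bounded continuous viscosity solution to \eqref{tvp}. If $g$ is also Lipschitz continuous, then for every $\kappa\in(0,1)$ there is a constant $C$ such that
\begin{equation}\label{rate}
u-Cm^{-\kappa}\le V_m^-\le u\le V_m^+\le u+Cm^{-\kappa}
\end{equation}
on $\R^n\times[0,T]$ for all $m\ge1$.
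\end{theorem}

\begin{theorem}\label{thm:comp}
Assume \eqref{holder}, and let $g$ be bounded and uniformly continuous. Let $\ul u$ and $\ol u$ be a viscosity subsolution and a viscosity supersolution to \eqref{tvp} such that $|\ul u|+|\ol u|\le C_0e^{C_0|x|^2}$ for some $C_0$. Then $\ul u\le u\le\ol u$ on $\R^n\times(0,T]$. In particular, $u$ is the only viscosity solution with this growth.
\end{theorem}

For $\beta=1$, the values $U^\pm$ of \cite{Hei} are defined through strong solutions and nonanticipating strategies. They equal $u$ by \cite[Theorem 1.3]{Hei} and uniqueness, so the two formulations have the same value. Our estimate also applies to the values $U^\pm_m$ of \cite{Hei}, in which both intensities are bounded by $m$.

\begin{corollary}\label{cor}
Let $\beta=1$, and let $g$ be positive, bounded and Lipschitz continuous. Then $|U_m^\pm-u|\le Cm^{-\kappa}$ for every $\kappa\in(0,1)$.
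\end{corollary}

For every $\beta<1$, Theorem \ref{thm:comp} becomes false if $p_{\min}=1$ is allowed, see Remark \ref{rem:sharp}. Our argument does not reach merely continuous $p$, and we do not prove that the rate in \eqref{rate} is optimal.

\subsection{An outline of the proofs}
In Section \ref{sec:pre}, we reverse time and introduce a Bellman equation with a classical solution $w_m$ that lies above every subsolution. In Section \ref{sec:game}, we check that $w_m$ also bounds $V_m^+$. Both theorems then follow from the estimate $w_m\le v+Cm^{-\kappa}$, where $v$ is one solution to the limiting equation. This is Theorem \ref{thm:key} in Section \ref{sec:limit}.

To prove it, we double the variables and obtain a small shift $\zeta$ that brings $v$ into contact with $w_m$. The shifted function solves an equation with the wrong exponent. We replace it by a convex combination of $v$ and a much longer shift of $v$, giving the latter a small weight. If $v$ is smooth on the longer scale, this hardly changes the function, but it greatly reduces the error in the equation. The weak Harnack inequality then shows that near contact persists on most of a much larger cylinder, and this in turn makes $v$ smooth on a larger scale. A bounded number of repetitions leads to a scale on which contact is impossible. This induction is the new part of the proof.

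\section{Preliminaries}\label{sec:pre}

We write $z=(x,t)$, $|z|_*=|x|+|t|^{1/2}$, $Q_R(z)=B_R(x)\times(t-R^2,t+R^2)$ and $Q_R^-(z)=B_R(x)\times(t-R^2,t]$. The center is omitted when it is the origin. The operator norm of a matrix is $\|M\|$.

Set $\tilde p(x,t)=p(x-\mu t,T-t)$ for $t\le T$, and $\tilde p(x,t)=\tilde p(x,T)$ for $t>T$. Since $p$ is bounded, we may assume that $\beta\le1/2$ and that $|\tilde p(z)-\tilde p(z')|\le C|z-z'|_*^\beta$. For $a\in\Sp$ and $\xi\ne0$, let
\[
A_a(z)=I+(\tilde p(z)-2)\,a\otimes a,\qquad F(z,\xi,M)=\tr\big(A_{\xi/|\xi|}(z)M\big).
\]
The substitution
\[
u(x,t)=\mathcal Tv(x,t):=e^{-r(T-t)}v\big(x+\mu(T-t),T-t\big)
\]
turns \eqref{tvp} into
\begin{equation}\label{fwd}
\partial_tv=F(z,Dv,D^2v),\qquad v(\cdot,0)=g.
\end{equation}
The envelopes $F^*$ and $F_*$ equal $F$ for $\xi\neq0$. For $\xi=0$ they are the maximum and the minimum of $\tr(A_aM)$ over $a\in\Sp$.

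\begin{definition}
An upper semicontinuous function $v$ is a viscosity subsolution to \eqref{fwd} if $v(\cdot,0)\le g$ and $\partial_t\phi\le F^*(z,D\phi,D^2\phi)$ whenever $\phi\in C^{2,1}$ touches $v$ from above at an interior point $z$. A function $v$ is a supersolution if $-v$ is a subsolution with data $-g$, and a solution if it is both. The corresponding notions for \eqref{tvp} are obtained through $\mathcal T$.
\end{definition}

Apart from the growth condition, this agrees with \cite[Definition 4.1]{Hei}. Let $P^\pm$ be the Pucci operators with ellipticity constants $\min\{1,p_{\min}-1\}$ and $\Lambda=\max\{1,p_{\max}-1\}$. A continuous function $\phi$ is in the Pucci class if $P^-(D^2\phi)\le\partial_t\phi\le P^+(D^2\phi)$ in the viscosity sense. Solutions to \eqref{fwd} are in this class, and they remain in it after an affine function of $x$ is subtracted.

We use linear Schauder theory \cite{Lie}, the theorem of sums \cite[Theorem 8.3]{CIL}, and the following known results. For (E1)--(E3), see \cite{KS,Wan1,KST}.

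\begin{enumerate}
\item[(E1)] Functions in the Pucci class satisfy interior H\"older estimates in terms of their supremum norm.
\item[(E2)] There is $\eps_0>0$ with the following property. If $\eta\ge0$, and $K\ge0$ is continuous and satisfies $\partial_tK-P^-(D^2K)+|DK|\ge-\eta$ in $Q_1$, then $\|K\|_{L^{\eps_0}(E)}\le C_E(K(0)+\eta)$ for each compact $E\subset B_1\times(-1,0)$.
\item[(E3)] If $\psi$ is continuous and $\partial_t\psi\le P^+(D^2\psi)$ in $Q_1$, then $\sup_{Q^-_{1/2}}\psi\le C\|\psi_+\|_{L^{n+1}(Q^-_{3/4})}$.
\item[(E4)] Let $G(z,\xi,M)$ be uniformly elliptic, convex in $M$ and uniformly Lipschitz in $\xi$. Assume that $G(z,0,0)=0$ and
\[
|G(z,\xi,M)-G(z',\xi,M)|\le C|z-z'|_*^\beta\|M\|.
\]
Then the Cauchy--Dirichlet problem for $\partial_tw=G(z,Dw,D^2w)$ in a cylinder over a ball, with continuous data, has a continuous viscosity solution \cite{CKLS}. Every continuous viscosity solution is $C^{2,1}$ in the interior. Indeed, its gradient is H\"older continuous \cite{CKS}, and the $C^{2,\alpha}$ theory of \cite{Wan2} applies to $G(z,Dw(z),M)$.
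\end{enumerate}

\subsection{Bellman equations for bounded actions}
For $m\ge1$, define
\[
G_m(z,\xi,M)=\max_{a\in\Sp}\Big[\tr\big(A_a(z)M\big)-m\big(|\xi|-\langle a,\xi\rangle\big)\Big].
\]
This operator satisfies the assumptions of (E4), and
\begin{gather}
F^*(z,\xi,M)\le G_m(z,\xi,M)\le F^*(z,0,M),\label{G1}\\
G_m(z,\xi',M')-G_m(z,\xi,M)\le P^+(M'-M)+2m|\xi'-\xi|.\label{G2}
\end{gather}
For $e=\xi/|\xi|$, we have $|\xi|-\langle a,\xi\rangle=\frac12|\xi||a-e|^2$ and $|\tr((A_a-A_e)M)|\le C\|M\||a-e|$. Hence
\begin{equation}\label{G3}
G_m(z,\xi,M)\le F(z,\xi,M)+\frac{C\|M\|^2}{m|\xi|}.
\end{equation}
More generally, for $\xi\ne0$ and all $\xi',M,M'$, with $C$ independent of $m$,
\begin{equation}\label{G4}
G_m(z,\xi',M')\le F(z,\xi,M)+P^+(M'-M)+\frac{C\|M\||\xi'-\xi|}{|\xi|}+\frac{C\|M\|^2}{m|\xi|}.
\end{equation}
To see this, first replace $M'$ by $M$ using \eqref{G2}. If $|\xi'-\xi|\le|\xi|/2$, apply \eqref{G3} at $\xi'$. Otherwise use $G_m(z,\xi',M)-F(z,\xi,M)\le C\|M\|$.

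Until the proofs of the main theorems, $g$ is bounded and $L_g$-Lipschitz with $L_g>0$.

\begin{lemma}\label{lem:wm}
There is a function $w_m$, continuous on $\R^n\times[0,\infty)$ and $C^{2,1}$ for $t>0$, such that
\[
\partial_tw_m=G_m(z,Dw_m,D^2w_m),\quad |w_m|\le\sup|g|,\quad |w_m(x,t)-g(x)|\le C\sqrt t,
\]
with $C$ independent of $m$. The family $\{w_m\}$ is uniformly equicontinuous.
\end{lemma}

\begin{proof}
By (E4), we can solve the equation in $B_j\times(0,j)$ with boundary values $g(x)$. By \eqref{G1}, the solutions are in the Pucci class. They are therefore bounded by $\sup|g|$ and lie between the barriers
\begin{equation}\label{barrier}
g(y)\pm L_g\Big(\rho+\frac{|x-y|^2+2n\Lambda t}{\rho}\Big),\qquad y\in\R^n,\ \rho>0.
\end{equation}
The choice $y=x$, $\rho=\sqrt t$ gives the bound near $t=0$. Together with (E1), it gives a modulus of continuity independent of $j$ and $m$ away from the lateral boundary. Let $j\to\infty$ along a subsequence, and apply (E4) to the limit.
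\end{proof}

We write $w_m[g]$ when the data matter, and set $\ul w_m=-w_m[-g]$.

\begin{lemma}\label{lem:sub}
Let $\ul v\le C_0e^{C_0|x|^2}$ be upper semicontinuous with $\ul v(\cdot,0)\le g$. Assume that $\partial_t\ul v\le G_m(z,D\ul v,D^2\ul v)$ in the viscosity sense in $\R^n\times(0,T)$. Then $\ul v\le w_m$ for $0\le t<T$.
\end{lemma}

\begin{proof}
Since $w_m$ is $C^{2,1}$, \eqref{G2} shows that $Y=\ul v-w_m$ satisfies $\partial_tY\le P^+(D^2Y)+2m|DY|$. For large $B$, the function
\[
\Psi=\exp\big((C_0+1)e^{Bt}(1+|x|^2)\big)
\]
is a strict supersolution to this inequality for $t\le1/B$, and it grows faster than $Y$. Hence $Y\le\eta\Psi$ for $t<\min\{T,1/B\}$ and every $\eta>0$. Let $\eta\to0$ and repeat on successive time intervals.
\end{proof}

\section{The SDG with bounded strategies}\label{sec:game}

The diffusion matrix of \eqref{sde} is
\[
\tfrac12\sigma\sigma^T=I+\tfrac12(p-2)(a\otimes a+b\otimes b),
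\]
which is uniformly positive definite. When both players follow strategies, \eqref{sde} thus has bounded Borel coefficients and is nondegenerate. Such an equation has a weak solution, by \cite[Theorem 2.6.1]{Kry80} and \cite[Proposition 5.4.6]{KaSh}. So any two strategies are followed in some play, and consequently
\begin{equation}\label{order}
V_m^-\le V^-\le V^+\le V_m^+.
\end{equation}
As in \cite{AB,NP,Hei}, a player does well by pushing along a gradient with full intensity.

\begin{lemma}\label{lem:ver}
We have $\mathcal T\ul w_m\le V_m^-$ and $V_m^+\le\mathcal Tw_m$ on $\R^n\times[0,T]$.
\end{lemma}

\begin{proof}
Given $\xi$, let $b=-\xi/|\xi|$, or a fixed unit vector if $\xi=0$. Then $\langle a+b,\xi\rangle=\langle a,\xi\rangle-|\xi|\le0$, so that for every action $(a,c)$
\begin{equation}\label{ham}
\begin{split}
&\tfrac12\tr\big((A_a+A_b)M\big)+(c+m)\langle a+b,\xi\rangle\\
&\quad\le\tfrac12\big[\tr(A_aM)-m(|\xi|-\langle a,\xi\rangle)\big]+\tfrac12\tr(A_bM)\le G_m(z,\xi,M).
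\end{split}
\end{equation}
At $(y,s)$ with $s<T$, let the minimizer use $d=m$ and this $b$ with $\xi=Dw_m(y+\mu(T-s),T-s)$. This defines a strategy in $\mathcal S_m$.

Take any play in which the minimizer follows it, and set $Y(s)=X(s)+\mu(T-s)$. Then $p(X(s),s)=\tilde p(Y(s),T-s)$. By It\^o's formula and \eqref{ham}, $w_m(Y(s),T-s)$ is a local supermartingale on $[t,T)$. It is bounded and tends to $g(X(T))$ as $s\to T$. Hence $\mathcal J\le\mathcal Tw_m(x,t)$. The other bound follows by exchanging the players and replacing $g$ by $-g$.
\end{proof}

\section{The limit of unbounded actions}\label{sec:limit}

We begin with three lemmas. The first produces a Lipschitz solution, by an argument of Ishii--Lions type \cite{IL}.

\begin{lemma}\label{lem:lip}
There is a bounded viscosity solution $v$ to \eqref{fwd} on $\R^n\times[0,\infty)$ such that
\begin{equation}\label{lip}
|v(z)-v(z')|\le C|z-z'|_*.
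\end{equation}
\end{lemma}

\begin{proof}
A subsequence of $(w_m)$ converges locally uniformly to a bounded uniformly continuous function $v$. By \eqref{G1}, \eqref{G3} and stability, $v$ solves \eqref{fwd}.

Suppose that $v(x,t)-v(y,t)-L_g|x-y|-\gamma t$ has a positive supremum for some $\gamma>0$. Along a maximizing sequence, $t$ and $x-y$ stay bounded. We translate $v$ and $\tilde p$ in space along this sequence and pass to a locally uniform limit. We may thus assume that the supremum is attained, necessarily with $t>0$ and $x\ne y$.

Let $e=(x-y)/|x-y|$. The Hessian of $|x-y|$ in $\R^{2n}$ annihilates $(e,0)$, $(0,e)$ and all vectors $(\xi,\xi)$. The theorem of sums therefore gives matrices $M_1\le M_2$ with $\langle M_1e,e\rangle\le0\le\langle M_2e,e\rangle$ and
\begin{align*}
\gamma&\le F((x,t),e,M_1)-F((y,t),e,M_2)\\
&=\tr\big((I-e\otimes e)(M_1-M_2)\big)\\
&\quad+(\tilde p(x,t)-1)\langle M_1e,e\rangle-(\tilde p(y,t)-1)\langle M_2e,e\rangle\le0.
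\end{align*}
This is a contradiction, so $v(\cdot,t)$ is $L_g$-Lipschitz for all $t$. The barriers \eqref{barrier}, started at an arbitrary time, give the estimate in $t$.
\end{proof}

The second lemma is a consequence of the Krylov--Safonov theory. The point is that the exponent $N$ is arbitrary.

\begin{lemma}\label{lem:growth}
For every integer $N\ge2$ there are $\eta\in(0,1/4)$ and $C_N$ with the following property. Let $K:Q_R(z)\to[0,1]$ be continuous, with $K(z)\le\eta$ and
\[
\partial_tK-P^-(D^2K)+R^{-1}|DK|\ge-\eta R^{-2}.
\]
Let $\psi$ be a continuous function in $Q_R(z)$ such that $\partial_t\psi\le P^+(D^2\psi)$, and $\psi\le0$ on $\{K<1\}$. Then for all $\theta\in(0,1]$,
\[
\sup_{Q_{\theta R}(z)}\psi\le C_N\theta^N\sup_{Q_R(z)}\psi_+.
\]
\end{lemma}

\begin{proof}
The assumptions remain valid when $R$ is decreased. By iteration and scaling, it is enough to find $\theta_0\in(0,1/2)$ and $\eta$ such that $\psi\le\theta_0^N$ in $Q_{\theta_0}$ whenever $R=1$, $z=0$ and $\psi\le1$.

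By (E2), the measure of $\{K=1\}\cap Q^-_{3/4}$ tends to zero as $\eta\to0$, uniformly in $K$. By (E3), it follows that $\psi\le o(1)$ in $Q^-_{1/2}$. For $B=\Lambda(2n+4N)$, the function $4^N(|x|^2+Bt)^N$ is a supersolution to $\partial_t\phi=P^+(D^2\phi)$ for $t>0$, and it is at least $1$ when $|x|=1/2$. Comparison in $B_{1/2}\times(0,1)$ gives
\[
\sup_{Q_{\theta_0}}\psi\le o(1)+4^N(1+B)^N\theta_0^{2N}.
\]
Choose first $\theta_0$ and then $\eta$ small.
\end{proof}

The third lemma is a small perturbation result in the spirit of Savin \cite{Sav} and Y.~Wang \cite{YW}.

\begin{lemma}\label{lem:flat}
There are $\delta_*,R_*>0$ with the following property. Let $v$ be a continuous solution to the equation in \eqref{fwd} in $Q_R(z)$, with $R\le R_*$. Let $\ell$ be an affine function of $x$ with $q=|D\ell|>0$. Assume that $|v-\ell|\le\delta qR$ in $Q_R(z)$, where $\delta\le\delta_*$. Then $v\in C^{2,1}(Q_{R/2}(z))$, and in that cylinder
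\begin{gather*}
|Dv-D\ell|+R\|D^2v\|+R|\partial_tv|\le C\delta q,\\
|Dv(z')-Dv(z'')|\le C\delta q\,\frac{|z'-z''|_*}{R},\\
\|D^2v(z')-D^2v(z'')\|\le\frac{C\delta q}{R}\Big(\frac{|z'-z''|_*}{R}\Big)^\beta.
\end{gather*}
\end{lemma}

\begin{proof}
We rescale so that $z=0$ and $R=q=1$. The H\"older seminorm of $\tilde p$ is then at most $CR_*^\beta$.

We claim that there are $\theta_0\in(0,1/2)$ and $C$ with the following property. If $|v-\ell|\le\delta$ in $Q_1$, $1/2\le|D\ell|\le2$, and $\delta$ and the oscillation of $\tilde p$ are small enough, then
\[
|v-\ell'|\le\delta\theta_0^{3/2}\quad\text{in }Q_{\theta_0}
\]
for some affine $\ell'$ with $|D\ell'-D\ell|\le C\delta$. Indeed, consider a sequence along which $\delta$ and the oscillation tend to zero. The functions $(v-\ell)/\delta$ are in the Pucci class, so by (E1) a subsequence converges locally uniformly. Since $|D\ell|\ge1/2$, the limit solves $\partial_t\phi=\tr(AD^2\phi)$ with a constant uniformly elliptic matrix $A$. Hence it is within $C\theta_0^2$ of an affine function with bounded slope in $Q_{\theta_0}$. Fixing $\theta_0$ with $C\theta_0^2\le\frac12\theta_0^{3/2}$ proves the claim.

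We iterate the claim around each point of $Q_{3/4}$. The slopes change by a geometric series with sum at most $C\delta$. Thus $Dv$ exists, and the parabolic $C^{1/2}$ norm of $Dv-D\ell$ in $Q_{3/4}$ is at most $C\delta$. In particular $|Dv|\ge1/2$, and $A(z)=A_{Dv/|Dv|}(z)$ has bounded $C^\beta$ norm.

A test function has the same gradient as $v$ at the point of contact, so $v$ is a viscosity solution to the linear equation $\partial_tv=\tr(A(z)D^2v)$. It therefore coincides with the classical solution having the same boundary values on a smaller cylinder. The interior Schauder estimate for $v-\ell$ completes the proof.
\end{proof}

We now come to the main estimate.

\begin{theorem}\label{thm:key}
Let $v$ be a bounded viscosity solution to \eqref{fwd} on $\R^n\times[0,\infty)$ satisfying \eqref{lip}, and let $\kappa\in(0,1)$. Then there is $C$ such that $w_m\le v+Cm^{-\kappa}$ on $\R^n\times[0,T]$ for all $m\ge1$.
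\end{theorem}

\begin{proof}
Fix $\alpha\in(0,1/8)$ with $(1-2\alpha)/(1+2\alpha)\ge\kappa$, and a positive multiple $k$ of four with $2/(k-2)\le\alpha$. Define $\eps$, $\gamma$ and $\Gamma$ by
\[
m=\eps^{-1-2\alpha},\qquad\gamma=\eps^{1-\alpha},\qquad\Gamma(t)=\gamma\big(t+\log(1+t/\eps^2)\big).
\]
It suffices to prove that for all sufficiently small $\eps$,
\begin{equation}\label{goal}
w_m-v\le\gamma+\Gamma(t)\quad\text{on }\R^n\times[0,\infty).
\end{equation}
Indeed, for $t\le T$ the right-hand side is at most $C\eps^{1-2\alpha}\le Cm^{-\kappa}$. Suppose that \eqref{goal} fails. Below, constants $C$ do not depend on $\eps$, and $\eps$ is assumed to be small.

\medskip\noindent\emph{Step 1: Doubling the variables.}
By \eqref{G2}, for any $\eps'>0$ the function
\[
w=w_m-\eps'\big((1+|x|^2)^{1/2}+(n\Lambda+2m)t\big)
\]
satisfies $\partial_tw\le G_m(z,Dw,D^2w)$. Let $f(h,\tau)=\eps^{1-k}(|h|^k+|\tau|^{k/2})$ and
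\[
\Phi(z,z')=w(z)-v(z')-f(z-z')-\Gamma(t),\qquad z=(x,t).
\]
For small $\eps'$, the function $\Phi$ attains a maximum $\Phi_0>\gamma$. We denote a maximum point by $(z_0+\zeta,z_0)$, where $z_0=(x_0,t_0)$ and $\zeta=(h,\tau)$. Put
\[
\xi=D_hf(\zeta),\qquad q=|\xi|=k\eps^{1-k}|h|^{k-1},\qquad\varrho=\min\{1,\sqrt{t_0}\}.
\]
We claim that
\begin{equation}\label{basic}
\eps^{1+\alpha}\le|h|\le C\eps,\qquad|\tau|\le C|h|^2,\qquad\eps^3\le q\le C,\qquad\varrho\ge\gamma/C.
\end{equation}

The inequality $\Phi(z_0+\zeta,z_0+\zeta)\le\Phi_0$ and \eqref{lip} give $f(\zeta)\le C|\zeta|_*$. Hence $|\zeta|_*\le C\eps$ and $q\le C$. Next,
\[
\gamma<w_m(z_0+\zeta)-v(z_0)\le C(\sqrt{t_0}+\eps),
\]
so $\varrho\ge\gamma/C$, and both points have positive time. Testing $w$ with $z'$ fixed, and $v$ with $z$ fixed, we get
\[
\Gamma'(t_0+\tau)+\partial_\tau f(\zeta)\le C\eps^{1-k}|h|^{k-2},\qquad\partial_\tau f(\zeta)\ge-C\eps^{1-k}|h|^{k-2}.
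\]
Since $\Gamma'\ge\gamma$, it follows that $\gamma+|\partial_\tau f(\zeta)|\le C\eps^{1-k}|h|^{k-2}$. This yields $|\tau|\le C|h|^2$, $|h|^{k-2}\ge\eps^k$ and $q\ge\gamma|h|/C$, which proves \eqref{basic}.

For $t>t_0/2$, we measure the distance from contact by the continuous function
\[
H(z)=\frac{\Phi_0-\Phi(z+\zeta,z)}{q|h|}=\frac{v(z)-w(z+\zeta)+\Gamma(t+\tau)+\text{const}}{q|h|}.
\]
Then $H\ge0$ and $H(z_0)=0$. For $z=(x,t)$, let $\ell_z(x')=v(z)+\langle\xi,x'-x\rangle$.

\medskip\noindent\emph{Step 2: The scales.}
Set
\[
\nu=\eps^{\alpha\beta/6},\qquad\omega=\nu^{\beta/8}.
\]
Choose an integer $J$ with $\omega^{J/2}<\eps^2$, let $\theta=\omega^{1/(6J+6)}$, and choose an integer $N\ge2$ with $\theta^N\le\eps^6$. The integers $J$ and $N$ depend only on $\alpha$ and $\beta$, and $\theta$ is a fixed positive power of $\eps$. Let $\eta$ be given by Lemma \ref{lem:growth} for this $N$. For $0\le j\le J$, define
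\[
R_j=|h|\omega^2\theta\Big(\frac\theta\omega\Big)^j,\quad s_j=\omega^4\theta^j,\quad\delta_j=\omega^2\theta^{-3j-3},\quad T_j=\frac{j+1}{j+2}\,t_0.
\]
By \eqref{basic}, we have $R_j\ge\eps^2$, $R_J>1$, and
\begin{equation}\label{par}
\omega^5\le s_j\le\omega^4,\quad\delta_j\le\omega^{3/2},\quad s_j|h|\le\delta_jR_j,\quad\theta^N\le s_jq|h|.
\end{equation}
We prove the following statement by induction on $j$.

\begin{itemize}
\item[$(S_j)$] We have $R_j\le\eps^{\alpha/3}\varrho$. Moreover, if $z=(x,t)$ satisfies $t>T_j$ and $H(z)<s_j$, then $|v-\ell_z|\le\delta_jqR_j$ in $Q_{R_j}(z)$.
\end{itemize}

\noindent Since $(S_J)$ contradicts $R_J>1$, this will prove the theorem.

\medskip\noindent\emph{Step 3: Proof of $(S_0)$.}
We have $R_0\le C\eps\le\eps^{\alpha/3}\varrho$. Let $t>T_0$, $H(z)<s_0$, and $\rho_0=|h|\omega^2$. For $z'\in Q_{\rho_0}(z)$, the inequality $\Phi(z+\zeta,z')\le\Phi_0$ gives
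\[
v(z')\ge v(z)+f(\zeta)-f(\zeta+z-z')-s_0q|h|.
\]
We expand $f$ at $\zeta$, using $|\tau|\le C|h|^2$ and $q\rho_0^2/|h|=s_0q|h|$. This shows that for some $C_1>0$,
\[
Y:=v-\ell_z+C_1s_0q|h|\ge0\quad\text{in }Q_{\rho_0}(z).
\]
The function $Y$ is in the Pucci class, $Y\le C$, and $Y(z)=C_1s_0q|h|$. We apply Lemma \ref{lem:growth} with $K=\min\{1,\eta Y/Y(z)\}$ and $\psi=Y-Y(z)/\eta$. Since $R_0=\theta\rho_0$, we obtain in $Q_{R_0}(z)$
\[
|v-\ell_z|\le Cs_0q|h|+C\theta^N\le C\omega^2\theta^{-1}qR_0\le\delta_0qR_0.
\]

\medskip\noindent\emph{Step 4: Replacing the shift.}
Assume $(S_j)$ for some $j<J$. Write $R$, $s$, $\delta$ for $R_j$, $s_j$, $\delta_j$, and let
\[
\ol R=R/\omega\le\eps^{\alpha/4}\varrho.
\]
We call $z$ \emph{good} if $t>T_j$ and $H(z)<s$. The good points form an open set, and Lemma \ref{lem:flat} applies in $Q_R(z)$ for each of them, with $D\ell=\xi$. Let
\[
\rho=\max\{|h|,\nu R\}\le\eps^{\alpha/3}\varrho,\qquad\lambda=|h|/\rho\in(0,1],
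\]
and define, for $t>T_j$,
\[
\tilde v(z)=(1-\lambda)v(z_1)+\lambda v(z_2),\qquad z_1=z+\zeta,\quad z_2=z+\zeta-\zeta/\lambda.
\]
Note that $|z_1-z_2|_*\le C\rho$. If $\lambda=1$, then $\tilde v=v$. If $\lambda<1$, then $\rho=\nu R$, and $z_1,z_2$ lie within distance $C\nu R$ of $z$. In both cases $\tilde v$ is $C^{2,1}$ near every good point $z$, and
\begin{equation}\label{tv1}
|D\tilde v-\xi|+R\|D^2\tilde v\|\le C\delta q.
\end{equation}
We claim that at good points also
\begin{gather}
|\tilde v-v|\le C\omega^8q|h|,\label{tv2}\\
\big|\partial_t\tilde v-F(z_1,D\tilde v,D^2\tilde v)\big|\le C\omega^8q|h|R^{-2}.\label{tv3}
\end{gather}

For \eqref{tv2}, we may assume that $\lambda<1$. As $(1-\lambda)z_1+\lambda z_2=z$, the linear terms in the Taylor expansion of $v$ at $z$ cancel. Therefore
\[
|\tilde v-v|\le C\frac qR\big(|h|^2+\lambda\rho^2\big)\le C\nu q|h|,
\]
and $\nu\le\omega^8$.

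For \eqref{tv3}, write $\mathbf j_i=(Dv,D^2v)(z_i)$, omitting the terms with $\mathbf j_1$ if $\lambda=1$. Then $\partial_t\tilde v=(1-\lambda)F(z_1,\mathbf j_1)+\lambda F(z_2,\mathbf j_2)$. Replacing $F(z_2,\mathbf j_2)$ by $F(z_1,\mathbf j_2)$ causes an error of at most
\[
C\lambda\rho^\beta\frac qR\le C\frac{\rho^\beta}{\nu}\frac{q|h|}{R^2}\le C\nu\frac{q|h|}{R^2},
\]
where we used $R\le\rho/\nu$ and $\rho^\beta\le\nu^2$. This settles the case $\lambda=1$. If $\lambda<1$, then by Lemma \ref{lem:flat} the gradients in $\mathbf j_1$ and $\mathbf j_2$ differ by at most $C\nu q$, and the Hessians by at most $C\nu^\beta q/R$. Since $F$ is linear in $M$ and homogeneous of degree zero in the gradient, the second derivative of $y\mapsto F(z_1,(1-y)\mathbf j_1+y\mathbf j_2)$ on $[0,1]$ is bounded by $C\nu^{1+\beta}q/R$. Hence
\[
\big|(1-\lambda)F(z_1,\mathbf j_1)+\lambda F(z_1,\mathbf j_2)-F(z_1,D\tilde v,D^2\tilde v)\big|\le C\lambda\nu^{1+\beta}\frac qR=C\nu^\beta\frac{q|h|}{R^2}.
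\]
As $\nu^\beta=\omega^8$, this proves \eqref{tv3}.

\medskip\noindent\emph{Step 5: A supersolution on the scale $\ol R$.}
Fix $z_*=(x_*,t_*)$ with $t_*>T_{j+1}$ and $H(z_*)<s_{j+1}$. The closure of $Q_{\ol R}(z_*)$ lies in $\{t>T_j\}$. On $\{t>T_j\}$, define
\[
Z=\Big(\frac{\theta\,(v-\ell_{z_*})}{\delta q\ol R}\Big)^2,\qquad
K=\min\Big\{1,\ \frac Hs+\frac1s\Big(\frac{\tilde v-v}{q|h|}+\omega^7\Big)_++Z\Big\}.
\]
The function $K$ is continuous with values in $[0,1]$. By \eqref{tv2} and \eqref{par},
\[
K(z_*)\le\theta+2\omega^2\le\eta.
\]
Let $K(z)<1$. Then $z$ is good and $Z(z)<1$. By \eqref{tv2}, the expression under the positive part is positive near $z$. So with $S=sq|h|$ and $\varphi=\tilde v+SZ$, we have near $z$
\begin{equation}\label{Kform}
SK=\varphi-w(\cdot+\zeta)+\Gamma(t+\tau)+\text{const}.
\end{equation}
In particular, $K$ is $C^{2,1}$ on $\{K<1\}$.

Lemma \ref{lem:flat} gives at $z$
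\[
|DZ|\le\frac{C\theta}{\ol R},\qquad\|D^2Z\|\le\frac{C\theta}{R\ol R}.
\]
Let $A=A_{Dv/|Dv|}(z)$ and $A'=A_{D\tilde v/|D\tilde v|}(z_1)$, with both gradients evaluated at $z$. Then $\|A-A'\|\le C(\delta+|h|^\beta)\le C\omega$. The equation for $v$ yields
\[
\partial_tZ-\tr(AD^2Z)=-2\Big(\frac{\theta}{\delta q\ol R}\Big)^2\big\langle A(Dv-\xi),Dv-\xi\big\rangle\ge-\frac{C\theta^2}{\ol R^2}.
\]
Since $\omega/R=1/\ol R$, it follows that
\begin{equation}\label{Zineq}
\partial_tZ-\tr(A'D^2Z)\ge-C\theta\,\ol R^{-2}.
\end{equation}

By \eqref{par} we have $S\le\delta qR$, so \eqref{tv1} gives $\|D^2\varphi\|\le C\delta q/R$. By \eqref{Kform}, the derivatives of $w$ at $z_1$ satisfy
\[
Dw-D\tilde v=S(DZ-DK),\qquad D^2w-D^2\varphi=-SD^2K.
\]
We use \eqref{G4} at $z_1$ to compare $G_m(z_1,Dw,D^2w)$ with $F(z_1,D\tilde v,D^2\varphi)$, and obtain
\begin{align*}
\partial_tw(z_1)\le{}&F(z_1,D\tilde v,D^2\tilde v)+S\tr(A'D^2Z)-SP^-(D^2K)\\
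&+\frac{C\delta S}{R}\big(|DK|+|DZ|\big)+\frac{Cq}{mR^2}.
\end{align*}
Insert this in the time derivative of \eqref{Kform}, divide by $S$, and use \eqref{tv3} and \eqref{Zineq}. The result is
\[
\partial_tK-P^-(D^2K)+\frac{C\delta}R|DK|\ge\frac{\Gamma'(t+\tau)}S-\frac{C\theta}{\ol R^2}-\frac{C\delta\theta}{R\ol R}-\frac C{sR^2}\Big(\omega^8+\frac1{m|h|}\Big).
\]
Here $C\delta/R\le1/\ol R$, $1/(m|h|)\le\eps^\alpha\le\omega^8$, and $\omega^8/(sR^2)\le\omega/\ol R^2$. As $C\theta\le\eta$ for small $\eps$, we conclude that
\begin{equation}\label{Kineq}
\partial_tK-P^-(D^2K)+\frac{|DK|}{\ol R}\ge\frac{\Gamma'(t+\tau)}S-\frac\eta{\ol R^2}\quad\text{on }\{K<1\}.
\end{equation}
A test function touching $K$ from below at a point where $K=1$ has a local maximum there. Since $\Gamma'>0$, it follows that $K$ satisfies the assumptions of Lemma \ref{lem:growth} in $Q_{\ol R}(z_*)$.

\medskip\noindent\emph{Step 6: Proof of $(S_{j+1})$.}
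The two functions $\psi=\pm(v-\ell_{z_*})-\delta q\ol R/\theta$ are in the Pucci class and are bounded above by $C$. They are negative on $\{K<1\}$, because $Z<1$ there. Since $\theta\ol R=R_{j+1}$, Lemma \ref{lem:growth} and \eqref{par} give in $Q_{R_{j+1}}(z_*)$
\[
|v-\ell_{z_*}|\le\frac{\delta q\ol R}\theta+C\theta^N\le2\delta\theta^{-2}qR_{j+1}\le\delta_{j+1}qR_{j+1}.
\]

It remains to bound $R_{j+1}$. Take $z_*=z_0$, and minimize
\[
K+\frac{|x-x_0|^2+t_0-t}{2\ol R^2}
\]
over the closure of $Q^-_{\ol R}(z_0)$. This function is at most $\eta$ at $z_0$ and at least $1/2$ on the parabolic boundary. So at a minimum point
\[
K<1,\qquad\partial_tK\le\ol R^{-2},\qquad|DK|\le\ol R^{-1},\qquad D^2K\ge-\ol R^{-2}I.
\]
Thus \eqref{Kineq} gives $\Gamma'(t+\tau)\le CS\ol R^{-2}$ at that point. On the other hand, $t+\tau+\eps^2\le2t_0$, so that $\Gamma'(t+\tau)\ge\gamma/(2\varrho^2)$. Since $S\le C\eps$, we get $\ol R^2\le C\eps^\alpha\varrho^2$. Hence $R_{j+1}\le\ol R\le\eps^{\alpha/3}\varrho$, and the induction is complete.
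\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm:game} and \ref{thm:comp}]
First let $g$ be Lipschitz continuous. Take $v$ from Lemma \ref{lem:lip} and set $u=\mathcal Tv$. Theorem \ref{thm:key}, applied to $v$ with data $g$ and to $-v$ with data $-g$, gives
\begin{equation}\label{two}
w_m\le v+Cm^{-\kappa},\qquad\ul w_m\ge v-Cm^{-\kappa}\qquad\text{on }\R^n\times[0,T].
\end{equation}
By Lemma \ref{lem:ver} and \eqref{order},
\[
u-Cm^{-\kappa}\le V_m^-\le V^-\le V^+\le V_m^+\le u+Cm^{-\kappa}.
\]
Letting $m\to\infty$ shows that $V^\pm=u$, and \eqref{rate} follows.

If $\ul u=\mathcal T\ul v$ is a subsolution as in Theorem \ref{thm:comp}, then by \eqref{G1} the function $\ul v$ satisfies the assumptions of Lemma \ref{lem:sub} for every $m$. Hence \eqref{two} gives $\ul v\le v$ for $t<T$, that is, $\ul u\le u$ on $\R^n\times(0,T]$. The inequality $u\le\ol u$ follows by changing signs.

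For general $g$, choose bounded Lipschitz functions $g_i$ with $\eta_i=\sup|g-g_i|\to0$, and let $u_i=\mathcal Tv_i$ be the corresponding values. By the definition of the game, $|V^\pm-u_i|\le\eta_i$. So $V^-=V^+=:u$ is the uniform limit of the $u_i$, and it solves \eqref{tvp} by stability. If $\ul v$ is a subsolution to \eqref{fwd} with data $g$, then $\ul v-\eta_i$ is a subsolution with data $g_i$. Thus $\ul v\le v_i+\eta_i$, and we let $i\to\infty$. Supersolutions are treated in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Lemma 3.3 and the proof of Theorem 1.3]{Hei}, the functions $U_m^\pm$ are bounded continuous viscosity solutions to the two Bellman--Isaacs equations of the game. After the substitution $U_m^\pm=\mathcal Tv_m^\pm$, their Hamiltonians are the $\sup\inf$ and the $\inf\sup$, over actions of intensity at most $m$, of
\[
\tfrac12\tr\big((A_a+A_b)M\big)+(c+d)\langle a+b,\xi\rangle.
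\]
By \eqref{ham} and its counterpart for the maximizer, both Hamiltonians lie between $-G_m(z,-\xi,-M)$ and $G_m(z,\xi,M)$. Lemma \ref{lem:sub} therefore gives $\ul w_m\le v_m^\pm\le w_m$, and \eqref{two} finishes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
The following variant of Girsanov's example \cite{Gir} shows that $p_{\min}>1$ is needed. Let $\beta\in(0,1)$ be arbitrary. Choose an even $2\pi$-periodic function $\psi$, smooth outside $2\pi\mathbb Z$, such that $\psi(y)=1-|y|^{2-\beta}$ near $0$, $\psi''<0$ on $(0,\pi/3]$, and $\psi(y)=\cos y$ on $[\pi/3,\pi]$. Then $\tilde p(x)=1-\psi(x_1)/\psi''(x_1)$ extends to a bounded $C^\beta$ function with $\tilde p\ge1$, and $\tilde p=1$ exactly on $\Sigma=\{x_1\in2\pi\mathbb Z\}$. Let $L$ be the Lipschitz constant of $\psi$, and set
\[
v(x,t)=-e^{-t}\psi(x_1),\qquad\ol v(x,t)=-1+L\operatorname{dist}(x,\Sigma).
\]
Off $\Sigma$, the function $v$ is a classical solution to the equation in \eqref{fwd}, and $\ol v$ is a viscosity supersolution. On $\Sigma$, no $C^{2,1}$ function touches $v$ from above. If $\phi$ touches $v$ or $\ol v$ from below on $\Sigma$, then $\partial_t\phi\ge0$, $D\phi$ is parallel to $e_1$, and $F_*\le\sum_{i\ge2}\partial_{ii}\phi\le0$. Thus $v$ is a solution and $\ol v$ is a supersolution for the data $g=-\psi(x_1)$. Nevertheless, $v>\ol v$ on $\Sigma$ for all $t>0$.
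\end{remark}

\end{document}
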